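\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\kh}{\widehat{k}}
\begin{document}

\title{Level Crossing of Active Neutrinos\\ in a Polarized Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At tree level, electron polarization cannot reverse the potential difference
of two active neutrinos. We show that this restriction fails in the standard
model once loops are included, even in matter made only of electrons and
nucleons. In the $\nu_\mu$--$\nu_\tau$ system, two-photon exchange makes the
polarization term 2.6 times larger than its one-loop value. It can then exceed
the vector term if the electron fraction is $Y_e\gtrsim0.7$. In hydrogen a
polarization of about $70\%$ is enough. For a completely polarized gas we
calculate the order-$\alpha$ correction to the $\nu_e$ potential, exactly in
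the magnetic field. It keeps the $\nu_e$ and $\nu_\mu$ levels apart, but the
$\nu_e$ and $\nu_\tau$ levels cross if $Y_e\lesssim0.02$ in a weak field, and
up to $Y_e>0.1$ at $2\times10^{14}$~G. We also derive a bound on the
polarization which holds at all temperatures. The crossings allow almost
complete conversion of neutrinos and antineutrinos at the same time, although
we have not identified an astrophysical object in which such conversion occurs.
\end{abstract}

\section{Introduction}

Neutrino conversions in matter are controlled by the differences of the
potentials of the three flavours \cite{MSW}. If the electrons are polarized,
for instance by a magnetic field, each potential contains an axial term which
depends on the direction of the neutrino \cite{LLS,mag}. It was suggested that
this term could dominate and produce resonances of a new kind \cite{claims}.

Nunokawa, Semikoz, Smirnov and Valle \cite{NSSV} showed that at tree level
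this is impossible for active neutrinos. With $V_{ab}\equiv V_a-V_b$, their
result is
\begin{equation}\label{tree}
V_{e\mu}=V_{e\tau}=\sqrt2G_Fn_e\,(1+\kh\cdot\vec\lambda)\ \ge\ 0 ,
\end{equation}
where $\kh$ is the neutrino direction and $\vec\lambda$ is the mean electron
polarization. They concluded that polarization can only displace an existing
flavour resonance. A level crossing induced by polarization, that is, a change
of sign of $V_{ab}$ at fixed composition, would require a sterile neutrino.
The tree-level analysis was later extended to non-standard interactions and to
moving matter \cite{later}.

Eq.~(\ref{tree}) leaves no margin in two cases: $V_{\tau\mu}$ vanishes
identically, and $V_{e\tau}$ vanishes at $\kh\cdot\vec\lambda=-1$. In both,
loops decide the sign. Botella, Lim and Marciano \cite{BLM} found the one-loop
value of $V_{\tau\mu}$. It was confirmed in \cite{MPRS,HZ}, and its energy
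dependence was obtained recently \cite{FR}. These potentials refer to
unpolarized matter. The one-loop axial couplings are listed in \cite{MPRS},
and we will see that they are too small to reverse $V_{\tau\mu}$.

The axial coupling also receives a two-photon contribution, first discussed by
Adler \cite{Adler}. Kumeri\v{c}ki and Picek \cite{KP} obtained its dependence
on the lepton mass in neutrino--electron scattering, where it is a very small
correction. Its QCD analogue is well known \cite{CWZ}. To our knowledge it has
not been included in neutrino refraction.

In this paper we show that the two-photon term is the largest spin-dependent
part of $V_{\tau\mu}$ (sect.~2). We bound the polarization produced by a given
magnetic field, and calculate the potential that remains where
eq.~(\ref{tree}) vanishes (sect.~3). It follows that polarization does induce
$\nu_\mu$--$\nu_\tau$ and $\nu_e$--$\nu_\tau$ crossings, and we find the range
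of compositions for each (sect.~4). Sect.~5 discusses astrophysical
conditions. The calculation is perturbative: each coefficient is obtained at
its leading order, and higher orders are only estimated.

\section{Effective potentials beyond the tree level}

We consider a homogeneous, electrically neutral medium which is invariant
under space inversion, as is equilibrium matter in a uniform magnetic field.
It contains electrons, possibly positrons and photons, and unpolarized
nucleons. There are no background muons or neutrinos. The net densities are
$n_e=n_p=Y_en_B$ and $n_n=(1-Y_e)n_B$. The polarization is defined by
\begin{equation}
n_e\vec\lambda=\vev{\bar e\,\vec\gamma\gamma_5\,e},
\end{equation}
which for free electrons is the quantity in eq.~(\ref{tree}).

Let $P$ be the largest of $m_e$, the chemical potential $\mu_e$, the
temperature $T$ and $\sqrt{eB}$. We assume $P\ll m_\mu$ and a neutrino energy
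$E\lesssim100$~MeV. We also assume $(eB)^2E/M_W^2\ll10^{-5}n_B$, so that
refraction by the field alone \cite{KMRV} is negligible.

In the four-fermion theory above the $\tau$ mass, all flavour-diagonal
neutrino couplings are universal except one. The coupling of $\nu_\ell$ to its
own left-handed charged lepton is larger by $2\sqrt2G_F$ (eqs.~(4) and (16) of
\cite{HT}). With $k^\mu=(1,\kh)$ we therefore have
\begin{equation}\label{master}
V_\ell=V_0+\sqrt2G_F\,\vev{\bar\ell\,\slashed k(1-\gamma_5)\,\ell}+O(G_F^2).
\end{equation}
Here $V_0$ is common to all flavours, and the average includes electromagnetic
and strong interactions.

By inversion symmetry only $\vev{\ell^\dagger\ell}$ and
$\vev{\bar\ell\vec\gamma\gamma_5\ell}$ can be non-zero. The first is the
density of a conserved lepton number, so for $\ell=\mu,\tau$ it vanishes to
all orders in $\alpha$ and $\alpha_s$. No conservation law protects the
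second. Hence
\begin{equation}\label{split}
V_{\tau\mu}=\sqrt2G_F\,\kh\cdot
\vev{\bar\tau\vec\gamma\gamma_5\tau-\bar\mu\vec\gamma\gamma_5\mu}+O(G_F^2).
\end{equation}
The vector part of $V_{\tau\mu}$ thus begins at order $G_F^2m_\tau^2$, whereas
the axial part is already present at first order in $G_F$. Let us evaluate the
two kinds of terms.

\subsection{One-loop terms}

Write the interaction with a fermion $f$ as
$(G_F/\sqrt2)\,\bar\nu\gamma_\mu(1-\gamma_5)\nu\,
\bar f\gamma^\mu(c_V^f-c_A^f\gamma_5)f$. At tree level
$c_A^f=T_3^f$ and $c_V^f=T_3^f-2Q_f\sin^2\theta_W$. According to eqs.~(2.23)
and (2.24) of \cite{MPRS}, the $\nu_\tau$ couplings exceed those of $\nu_\mu$
by
\begin{equation}\label{oneloop}
\Delta c^f_{V,A}=\frac{\epsilon}{2}(L-3)\,c^f_{V,A}+\epsilon(L-1)\,r_f ,
\qquad r_e=r_d=1,\quad r_u=-\frac14 ,
\end{equation}
where
\begin{equation}
\epsilon=\frac{G_Fm_\tau^2}{\sqrt2\pi^2}=2.638\times10^{-6},\qquad
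L=\ln\frac{M_W^2}{m_\tau^2}=7.624 .
\end{equation}
The two terms come from $Z$ exchange and from the $WW$ box. One-photon
exchange couples to the total electric current, which is zero in our medium.

Summing $\Delta c_V$ over a proton plus an electron gives $v_p$, and summing
it over a neutron gives $v_n$. With $a\equiv\Delta c_A^e$ we obtain
\begin{align}
v_p&=\tfrac32\,\epsilon\,(L-1)=2.62\times10^{-5},\nonumber\\
v_n&=\tfrac12\,\epsilon\,(3L-2)=2.75\times10^{-5},\label{vpn}\\
a&=\tfrac14\,\epsilon\,(3L-1)=1.44\times10^{-5}.\nonumber
\end{align}
The first two numbers reproduce \cite{BLM}. Since $a<v_p$, the vector term
always dominates at one loop.

\subsection{The two-photon term}

The anomaly cancels in the current of eq.~(\ref{split}). At scales
$P\ll m_\mu$ this current can be expanded in local gauge-invariant operators
built from the light fields. Unpolarized nucleons supply no axial vector, and
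the only electron or photon operator of dimension three is
$\bar e\gamma^\mu\gamma_5e$. Thus
\begin{equation}\label{match}
\bar\tau\gamma^\mu\gamma_5\tau-\bar\mu\gamma^\mu\gamma_5\mu
\ \longrightarrow\ \kappa\;\bar e\gamma^\mu\gamma_5e ,
\end{equation}
up to terms suppressed by $P^2/m_\mu^2$ times logarithms. The constant
$\kappa$ does not depend on the state of the medium. It can be calculated in
vacuum, with the electron mass and momentum set to zero.

Our conclusion depends on the sign of $\kappa$, so we derive it in full. We
use Euclidean space with hermitian $\gamma$ matrices,
$\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$ and $\varepsilon_{1234}=1$. Then
\begin{equation}\label{ids}
{\rm tr}\,\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma
=4\varepsilon_{\mu\nu\rho\sigma},\qquad
\varepsilon_{\mu\nu\rho\sigma}\gamma_\mu\gamma_\sigma\gamma_\nu
=-6\gamma_\rho\gamma_5 .
\end{equation}
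Give the $\tau$ the Lagrangian
$\bar\tau(\slashed\partial+m_\tau+ie\slashed A+i\slashed\zeta\gamma_5)\tau$,
where $\zeta$ is a constant source, and give the muon the source $-\zeta$.
Eq.~(\ref{match}) says that the electron acquires the term
$\kappa\,\bar e\,i\slashed\zeta\gamma_5e$. This definition of $\kappa$ is
independent of the sign convention for $\gamma_5$.

Let $G(l)=(-i\slashed l+m)/D_l$, with $D_l=l^2+m^2$, be the propagator of a
lepton of mass $m$. The part of
$-{\rm Tr}\ln(G^{-1}+ie\slashed A+i\slashed\zeta\gamma_5)$ linear in $\zeta$
and quadratic in $A$ is $\frac12\int_qA_\mu(-q)\Pi_{\mu\nu}(q)A_\nu(q)$, where
$\int_q\equiv\int d^4q/(2\pi)^4$ and
\begin{equation}
\Pi_{\mu\nu}=2ie^2\int_l{\rm tr}\,
\big[G(l)\,\slashed\zeta\gamma_5\,G(l)\,\gamma_\mu\,G(l+q)\,\gamma_\nu\big].
\end{equation}
Using
\[
D_l^2\;G(l)\slashed\zeta\gamma_5G(l)=
\big\{2(l\cdot\zeta)\slashed l+(m^2-l^2)\slashed\zeta
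+im[\slashed\zeta,\slashed l]\big\}\gamma_5
\]
and taking the trace, we get
\begin{equation}
\Pi_{\mu\nu}=8e^2\varepsilon_{\mu\nu\rho\sigma}\int_l
\frac{2(l\cdot\zeta)l_\rho q_\sigma+2m^2\zeta_\rho q_\sigma
-D_l\,\zeta_\rho(l+q)_\sigma}{D_l^2\,D_{l+q}} .
\end{equation}
The difference of the $\tau$ and $\mu$ integrals converges, so in it we may
shift and symmetrize. Introduce a Feynman parameter $z$, and put $l=r-zq$ and
$M^2=m^2+z(1-z)q^2$. Then
\begin{align}
\Pi_{\mu\nu}&=8e^2\varepsilon_{\mu\nu\rho\sigma}\zeta_\rho q_\sigma
\int_0^1dz\,(1-z)\int_r
\left[\frac{r^2+4m^2}{(r^2+M^2)^3}-\frac1{(r^2+M^2)^2}\right]\nonumber\\
&=\frac{e^2}{2\pi^2}\,\varepsilon_{\mu\nu\rho\sigma}\zeta_\rho q_\sigma
\left[I\!\left(\frac{q^2}{m^2}\right)-\frac14\right],\qquad
I(t)=\int_0^1\frac{dz}{1+z(1-z)t},
\end{align}
in agreement with \cite{JK}. The constant $1/4$ depends on the regulator but
not on $m$, and it cancels between the two leptons. In the sum of their
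contributions the square bracket is replaced by
$h(q^2)=I(q^2/m_\tau^2)-I(q^2/m_\mu^2)$.

The correlator $\vev{A_\mu(-q)A_\nu(q)}$ changes by
$-\Pi_{\nu\mu}/q^4=\Pi_{\mu\nu}/q^4$. The electron action contains
$e^2\,\bar e\vev{\slashed AG\slashed A}e$, with $G(q)=-i\slashed q/q^2$, and so
it acquires the kernel
\begin{equation}
-ie^2\int_q\frac{\gamma_\mu\slashed q\gamma_\nu\,\Pi_{\mu\nu}}{q^6}
=i\slashed\zeta\gamma_5\,\frac{3e^4}{4\pi^2}\int_q\frac{h}{q^4}
=i\slashed\zeta\gamma_5\,\frac{3\alpha^2}{4\pi^2}
\int_0^\infty\frac{dq^2}{q^2}\,h(q^2).
\end{equation}
We have averaged over the directions of $q$ and used eq.~(\ref{ids}). Since
$I(0)=1$ and $I(\infty)=0$, Frullani's formula gives the last integral, and
\begin{equation}\label{kappa}
\kappa=+\frac34\Big(\frac\alpha\pi\Big)^2\ln\frac{m_\tau^2}{m_\mu^2}
=2.28\times10^{-5}.
\end{equation}

The anomalous dimension of the axial current provides an independent check. In
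QED, eq.~(34) of \cite{Larin} gives
$dj_{5\ell}/d\ln Q^2=-\frac34(\alpha/\pi)^2\sum_fj_{5f}$ for fermions of unit
charge. At a high scale $Q$ the current of a heavy lepton therefore contains
$-\frac34(\alpha/\pi)^2\ln(Q^2/m_\ell^2)$ times that of the electron.
Subtracting $\mu$ from $\tau$ reproduces eq.~(\ref{kappa}), including its
sign.\footnote{The magnitude agrees with \cite{KP}. So does the sign, if one
adds the amplitudes (5) and (11) of that paper. The form factor in its
eqs.~(12) and (13) is printed with the opposite relative sign.}

\subsection{The total potential}

The two axial terms have the same sign, and we obtain
\begin{equation}\label{Vtm}
V_{\tau\mu}=\sqrt2G_F\big[v_pn_e+v_nn_n+w\,n_e\,\kh\cdot\vec\lambda\,\big],
\qquad w=a+\kappa=3.73\times10^{-5}.
\end{equation}
This holds for relativistic or non-relativistic electrons, degenerate or not.
The axial coefficient now exceeds the vector one: $w/v_p=1.42$.

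Let us compare the excess, $w-v_p=1.1\times10^{-5}$, with estimates of the
omitted terms.
\begin{itemize}
\item \emph{Strong interactions} modify the quark box, which supplies only
$\epsilon(L-1)/2=0.87\times10^{-5}$ of $v_p$. It would have to more than
double to remove the excess. Its loop momenta lie between $m_\tau$ and $M_W$,
so each quark term should change by about $\alpha_s/\pi\lesssim10\%$. Even if
these changes add, $v_p$ moves by less than $0.3\times10^{-5}$.
\item \emph{Higher QED orders} are of relative size $(\alpha/\pi)L$, a few
per cent.
\item \emph{The muon mass} in eq.~(\ref{oneloop}) changes the coefficients by
less than $1\%$.
\item \emph{The energy-dependent term} of \cite{FR} is about
$2\times10^{-6}(E/{\rm GeV})$ per nucleon in these units.
\end{itemize}
None of these approaches the excess. We expect the ratio $w/v_p$ to be
accurate to about $10\%$.

\section{Electrons in a magnetic field}

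In a field $B$ along the $z$ axis the electron energies are
$[p_z^2+m_e^2+eB(2j+1+\Sigma_3)]^{1/2}$, with $j=0,1,\dots$ and
$\Sigma_3=\pm1$. For free particles only the ground level, $j=0$ and
$\Sigma_3=-1$, contributes to the polarization. Thus $\vec\lambda$ points
against $\vec B$ and $\lambda=n_0/n_e$, where $n_0$ is the net density in that
level \cite{mag,NSSV}.

\subsection{Largest possible polarization}

At $T=0$ the gas is completely polarized for $B\ge B_c$, where \cite{NSSV}
\begin{equation}
B_c=\frac1e\,(\sqrt2\pi^2n_e)^{2/3}
=2.7\times10^9\Big(\frac{\rho Y_e}{{\rm g\,cm^{-3}}}\Big)^{2/3}\ {\rm G}.
\end{equation}
Let us show that an ideal gas at any temperature and density, with positrons
included, satisfies
\begin{equation}\label{bound}
\lambda\le\min\,(1,\;B/B_c).
\end{equation}

For $\mu_e>0$ the net occupation of a state of energy $\varepsilon$ is
\[
g(\varepsilon)=\frac{\sinh(\mu_e/T)}{\cosh(\varepsilon/T)+\cosh(\mu_e/T)} .
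\]
It is below one and decreases to zero, so $W=-g'$ is positive and
$\int W d\varepsilon\le1$. Put $p=(\varepsilon^2-m_e^2)^{1/2}$ and
$t=p^2/2eB$. Integration by parts gives
\begin{equation}
n_0=\frac{eB}{2\pi^2}\int_{m_e}^\infty W p\,d\varepsilon,\qquad
n_e=\frac{eB\sqrt{2eB}}{2\pi^2}\int_{m_e}^\infty W\,S(t)\,d\varepsilon,
\end{equation}
with $S(t)=\sqrt t+2\sum_{1\le j\le t}\sqrt{t-j}$. Since $S\ge\sqrt t$, we
have $\lambda\le1$.

We also have $S\ge t^{3/2}$. For $t\le1$ this is clear. For $t>1$ we need
$2\sum_j\sqrt{t-j}\ge\sqrt t\,(t-1)$. If $t\le16/7$, the term $j=1$ suffices,
because $t(t-1)<4$. If $t\ge16/7$, comparison with an integral gives
$2\sum_j\sqrt{t-j}\ge\frac43(t-1)^{3/2}\ge\sqrt t\,(t-1)$.

This inequality and H\"older's now give
\begin{equation}
4\pi^2n_e\ \ge\ \int Wp^3d\varepsilon\ \ge\
\Big(\int Wp\,d\varepsilon\Big)^3=\Big(\frac{2\pi^2n_0}{eB}\Big)^3,
\end{equation}
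which is $\lambda\le B/B_c$. Equality holds at $T=0$ and $B=B_c$, so the
coefficient cannot be improved.

\subsection{Completely polarized gas}

Let $T=0$ and $B>B_c$, and let $\beta$ be the angle between $\kh$ and
$\vec B$. The tree potential vanishes at $\beta=0$. The muon term in
eq.~(\ref{master}) is of order $\alpha^2$, so through order $\alpha$
\begin{equation}\label{Vem}
V_{e\mu}=\sqrt2G_Fn_e\,[\,1-(1-\delta)\cos\beta\,],\qquad
n_e\delta=\vev{\bar e\,\Gamma e}.
\end{equation}
Here $\Gamma$ is the vertex for $k=(1,0,0,1)$:
\begin{equation}
\Gamma=\slashed k(1-\gamma_5)=\gamma^0(1+\Sigma_3)(1-\gamma_5).
\end{equation}

The matrix $\Gamma$ annihilates every ground-level spinor, from either side.
Consequently corrections to the electron wave functions do not contribute at
order $\alpha$. Nor does Pauli blocking, since the medium parts of the two
propagators adjacent to $\Gamma$ are built from such spinors. Graphs in which
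the photon couples to the mean current cancel by neutrality. Only the vertex
graph of a single electron is left. By boost invariance along $\vec B$ it is
proportional to $1-v_z$, and the velocity $v_z$ averages to zero. At this
order $\delta$ is therefore independent of the density, and we can calculate
it for an electron at rest.

We return to Minkowski space and write $m=m_e$. The electron state is
$\phi_0(x_\perp)u$, with $\gamma^0u=u$, $\Sigma_3u=-u$ and $u^\dagger u=1$.
After emission of a photon of momentum $q$, its kinetic momentum $\pi$ has the
longitudinal components $\pi_\parallel=(m-q_0,-q_z)$. Its orbital wave
function $e^{-i\vec q_\perp\cdot\vec x_\perp}\phi_0$ has the weight
\[
P_j=e^{-\xi}\,\xi^j/j!\,,\qquad \xi=q_\perp^2/2eB,
\]
in the $j$-th Landau orbital. The propagator is
$i(\slashed\pi+m)/(\slashed\pi^2-m^2)$. We place both denominators next to
$\Gamma$, where $\Sigma_3=+1$. In the $j$-th orbital they equal
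\[
D=q_\parallel^2-2mq_0-2eB(j+1),\qquad q_\parallel^2=q_0^2-q_z^2 .
\]
In Feynman gauge the electron line is then
$\bar u\gamma^\sigma(\slashed\pi+m)\,\Gamma D^{-2}\,(\slashed\pi+m)
\gamma_\sigma u$. There are two cases.
\begin{enumerate}
\item For $\sigma=0,3$ the spinor $\gamma_\sigma u$ has $\Sigma_3=-1$, so only
$\slashed\pi_\perp$ survives on each side of $\Gamma$. The result vanishes,
because $\gamma_\parallel^\sigma\slashed k\gamma_{\parallel\sigma}=0$ in two
dimensions.
\item For $\sigma=i=1,2$ the spinor has $\Sigma_3=+1$, so $\slashed\pi_\perp$
drops out. Since $\slashed q_\parallel=(k\cdot q)\gamma^0+q_z\slashed k$ and
$\slashed k^2=0$,
\[
\Gamma(\slashed\pi_\parallel+m)\gamma_iu
=\Gamma\gamma_i\slashed q_\parallel u=(k\cdot q)\,\Gamma\gamma_iu .
\]
The same factor appears on the left. Finally,
$\bar u\gamma^i\Gamma\gamma_iu=-2\bar u\slashed k(1+\gamma_5)u=-4$.
\end{enumerate}
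The vertices and propagators supply a factor $-ie^2$, so that
\begin{equation}
\delta=4ie^2\int\frac{d^4q}{(2\pi)^4}\sum_j
\frac{P_j\,(k\cdot q)^2}{(q^2+i0)\,(D+i0)^2}.
\end{equation}

We combine the denominators with the weight $2y\,dy$ and shift
$q_\parallel=l+y(m,0)$. As $k^2=0$, the factor $(k\cdot q)^2$ becomes
$y^2m^2$. Using $\int d^2l\,(2\pi)^{-2}(l^2-X)^{-3}=-i/(8\pi X^2)$ we find
\begin{equation}
\delta=\frac\alpha\pi\,m^2\int_0^1dy\,y^3\int_0^\infty dq_\perp^2\sum_j
\frac{P_j}{X_j^2},
\end{equation}
where $X_j=y^2m^2+2eB(j+1)y+(1-y)q_\perp^2$. Now write
\[
X_j^{-2}=(2eBy)^{-2}\int_0^\infty ds\,s\,e^{-sX_j/2eBy}.
\]
The sum is $\sum_jP_je^{-sj}=\exp[-\xi(1-e^{-s})]$, and the integral over
$\xi$ is elementary. The result is
\begin{equation}\label{delta}
\delta=\frac{\alpha}{2\pi}F(b),\qquad
F(b)=\frac1b\int_0^1dy\,y^2\int_0^\infty ds\,
\frac{s\,e^{-s-sy/2b}}{(1-y)s+y(1-e^{-s})},
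\end{equation}
where $b=eB/m_e^2=B/(4.41\times10^{13}\,{\rm G})$.

The denominator in $F$ lies between $1-e^{-s}$ and $s$. This implies
\begin{equation}\label{Fb}
\frac1{1+4b}\ \le\ F(b)\ \le\ \min\Big(1,\ \frac{\pi^2}{18\,b}\Big).
\end{equation}
The two upper bounds follow from $s/(e^s-1)\le1$ and from
$\int_0^\infty s\,ds/(e^s-1)=\pi^2/6$. For the lower bound, replacing the
denominator by $s$ gives $F\ge\int_0^12y\,dy/(1+2b/y)$. One then applies
Jensen's inequality with the weight $2y\,dy$, for which the mean of $1/y$ is 2.

In a weak field $\delta\to\alpha/2\pi=1.16\times10^{-3}$. This is the known
renormalization of the axial charge of a free fermion (see \cite{SV} for the
QCD version), and it checks the calculation. In a strong field $\delta$ stays
positive but falls as $1/B$. Radiative corrections to the axial current of a
dense gas were studied in \cite{GMSW} in the opposite regime, at first order
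in $B$.

\section{Level crossings and neutrino transitions}

We now fix the density and composition, and vary only the polarization. We
take $Y_e>10^{-3}$. Unpolarized matter then has $V_e>V_\tau>V_\mu$, and terms
of order $G_F^2m_\mu^2$ are unimportant.

\begin{itemize}
\item \emph{The $\nu_\mu$--$\nu_\tau$ crossing.}

By eq.~(\ref{Vtm}), $V_{\tau\mu}$ changes sign at
$\kh\cdot\vec\lambda=-\lambda_c$, where
\begin{equation}\label{lc}
\lambda_c=\frac{v_pY_e+v_n(1-Y_e)}{w\,Y_e}.
\end{equation}
A crossing is possible if and only if $\lambda_c<1$, that is,
\begin{equation}\label{Yp}
Y_e>Y_+=\frac{v_n}{w+v_n-v_p}\simeq0.71 .
\end{equation}
In hydrogen $\lambda_c\simeq0.70$. With complete polarization the two levels
are then inverted for all directions within about $45^\circ$ of $\vec B$. For
$Y_e=0.85$, close to the solar composition, $\lambda_c\simeq0.83$.

\item \emph{The $\nu_e$--$\nu_\tau$ crossing.}

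In the completely polarized gas $V_{e\tau}=V_{e\mu}-V_{\tau\mu}$ is linear in
$\cos\beta$ and positive at $\beta=\pi$. Its minimum, at $\beta=0$, is
\begin{equation}
V_{e\tau}^{\rm min}=\sqrt2G_F\,[\,(\delta+w-v_p)\,n_e-v_nn_n\,].
\end{equation}
Rotating the polarization therefore produces a crossing if and only if
\begin{equation}\label{Ym}
Y_e<Y_-=\frac{v_n}{\delta+w+v_n-v_p}.
\end{equation}
The levels are then inverted in the narrow cone
$\beta^2<2v_n(Y_e^{-1}-Y_-^{-1})$. In a weak field $Y_-=0.023$. For $b=5$, or
$B=2.2\times10^{14}$~G, eq.~(\ref{Fb}) gives $\delta<1.3\times10^{-4}$ and
hence $Y_->0.16$.

We have not calculated the $\alpha^2$ terms in $\delta$. They include
interactions with the ions, so these numbers refer to a dilute gas,
$B\gg B_c$. They also include a logarithm like that in eq.~(\ref{kappa}), of
size up to $\frac34(\alpha/\pi)^2\ln(m_\mu^2/m_e^2)=4.3\times10^{-5}$. Adding
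it would change the two numbers to $0.022$ and $0.13$. For $b\gtrsim10$ such
terms are comparable to eq.~(\ref{delta}), and a two-loop calculation is
needed to determine $Y_-$.

\item \emph{Absence of crossings.}

Eqs.~(\ref{Vem}) and (\ref{Fb}) give $V_{e\mu}>0$ in the completely polarized
gas, for every direction and field strength. At order $\alpha$ these two
levels do not even touch. The full ordering $V_e>V_\tau>V_\mu$ holds in all
directions precisely when
\begin{equation}
Y_-<Y_e<Y_+ ,\qquad\mbox{where}\qquad
\frac1{Y_-}-\frac1{Y_+}=\frac{\alpha F(b)}{2\pi v_n}.
\end{equation}
This is the range in which the conclusion of \cite{NSSV} survives. It is wide
in weak fields and shrinks in strong ones.

\item \emph{Simultaneous conversion of neutrinos and antineutrinos.}

Consider the $\nu_\mu$--$\nu_\tau$ crossing. Neglect $\Delta m^2_{21}$, and
put $\Delta=\Delta m_{31}^2\cos^2\theta_{13}/2E$ and $\theta=\theta_{23}$. For
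$V_{e\mu}\gg|\Delta|,|V_{\tau\mu}|$ the $\nu_e$ decouples, and
\begin{equation}
i\frac{d}{dr}\begin{pmatrix}\nu_\mu\\ \nu_\tau\end{pmatrix}
=\frac12\begin{pmatrix}-\Omega&\Delta\sin2\theta\\
\Delta\sin2\theta&\Omega\end{pmatrix}
\begin{pmatrix}\nu_\mu\\ \nu_\tau\end{pmatrix}.
\end{equation}
Here $\Omega=\Delta\cos2\theta\pm V_{\tau\mu}$, with the lower sign for
antineutrinos. We let the medium vary slowly and only along the trajectory, so
that the current $\nabla\times\vec B$ has no component along $\kh$.

For $|dV_{\tau\mu}/dr|\ll\Delta^2\sin^22\theta$ the evolution is adiabatic.
The phase-averaged conversion probability is
\begin{equation}
P_{\mu\tau}=\tfrac12\big(1-\cos2\theta_i\cos2\theta_f\big),
\end{equation}
where $\cos2\theta_{i,f}=\Omega/(\Omega^2+\Delta^2\sin^22\theta)^{1/2}$ at the
initial and final points. It exceeds $1/2$ only if $\Omega$ changes sign. For
this to happen in both channels, $V_{\tau\mu}$ must pass through both values
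$\pm\Delta\cos2\theta$. A potential of fixed sign cannot do so, and the usual
$\nu_\mu$--$\nu_\tau$ resonance \cite{ALS} occurs in one channel only.

In hydrogen, however, a change of $\kh\cdot\vec\lambda$ from $0$ to $-1$ takes
$V_{\tau\mu}/(\sqrt2G_Fn_e)$ from $+2.6\times10^{-5}$ to $-1.1\times10^{-5}$.
In a weak field $V_{e\mu}/(\sqrt2G_Fn_e)$ ends at $1.2\times10^{-3}$, so the
$\nu_e$ stays decoupled. If $|\Delta|$ is small compared with both end values
of $|V_{\tau\mu}|$, then $P_{\mu\tau}\to1$ for neutrinos and antineutrinos
together. In \cite{NSSV} this behaviour was found only for sterile neutrinos.
\end{itemize}

\section{Astrophysical conditions}

\subsection{Magnetized hydrogen}

By eq.~(\ref{bound}), the $\nu_\mu$--$\nu_\tau$ inversion in an ideal hydrogen
plasma requires $B>0.70\,B_c$, whatever the temperature. A cold gas comes
close to this limit. With two energy levels occupied,
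$\lambda=(1+2\sqrt{1-1/t})^{-1}$ and $(B_c/B)^{3/2}=\sqrt t/\lambda$, where
$t=p_F^2/2eB$. The inversion then begins at $B=0.78\,B_c$.

A non-degenerate, non-relativistic gas has $\lambda=\tanh(\mu_BB/T)$, and the
condition becomes
\begin{equation}
B>1.3\times10^{10}\ {\rm G}\ \Big(\frac{T}{10^6\,{\rm K}}\Big).
\end{equation}
Hydrogen atmospheres of neutron stars can satisfy it. At $B=10^{11}$~G and
$T=10^6$~K, for example, the electrons are almost completely polarized, while
the proton polarization is only $1\%$.

Conversion is much more demanding than inversion. The conditions of sect.~4
require a path much longer than $1/|V_{\tau\mu}|$, which means a column
density well above $2\times10^{13}\,{\rm g\,cm^{-2}}$. These atmospheres are
far too thin.

\subsection{Supernovae}

The electron polarization in a supernova is estimated to be at most about
$10^{-2}$ \cite{NSSV}, too small for either crossing. Eq.~(\ref{Vtm}) still
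gives the electron contribution to the anisotropy of $V_{\tau\mu}$ where muons
and background neutrinos can be neglected. For $Y_e=1/2$ the potential is
proportional to $1+0.69\,\kh\cdot\vec\lambda$. The one-loop couplings alone
would give $0.27$ in place of $0.69$.

\section{Conclusions}

\begin{enumerate}
\item Electron polarization can induce level crossings between active
neutrinos in the standard model. The restriction found in \cite{NSSV} holds at
tree level, but not in general.

\item The $\nu_\mu$--$\nu_\tau$ potential of matter with polarized electrons
is given by eq.~(\ref{Vtm}). Two-photon exchange contributes to its axial part
only, and adds to the one-loop term. The potential can change sign for
$Y_e\gtrsim0.7$.

\item In a completely polarized gas the minimum of $V_{e\mu}$ at order
$\alpha$ is $\sqrt2G_Fn_e\,\alpha F(b)/2\pi$, with $F$ given by
eq.~(\ref{delta}). It is positive and falls as $1/B$ in strong fields. The
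$\nu_e$ and $\nu_\tau$ levels cross for $Y_e<Y_-$, eq.~(\ref{Ym}).

\item The polarization of an ideal gas never exceeds $B/B_c$, which sets a
minimum field for the crossings. The $\nu_\mu$--$\nu_\tau$ inversion is within
reach of known magnetic fields, but we know of no object in which it gives an
observable conversion.
\end{enumerate}

\end{document}
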